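\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\tO}[1]{\widetilde{O}\left(#1\right)}
\newcommand{\norm}[1]{\|#1\|_1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oa}{\bar{a}}
\newcommand{\of}{\bar{f}}

\begin{document}

\title{Computing Maximum Flow with Self-Heating Resistors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\k{a}dry's theorem that a maximum $s$-$t$ flow and a minimum $s$-$t$ cut in a directed graph with $m$ arcs and integer capacities at most $U$ can be found in $\tO{m^{10/7}U^{1/7}}$ time. The corresponding bound for bipartite $b$-matching follows as usual. Apart from textbook facts, the proof uses only a nearly-linear time Laplacian solver.

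The algorithm repeats a single step. It applies a voltage between $s$ and $t$, augments along the resulting current, and raises two dual variables on every edge in proportion to the heat dissipated on that edge. There are no centering steps, no preconditioning arcs, no separate boosting steps and no dynamic data structures. The analysis consists of one calculation on a single arc and one potential function.
\end{abstract}

\section{Introduction}

The maximum $s$-$t$ flow problem is a basic problem of combinatorial optimization, and for about forty years its complexity on sparse graphs stood at roughly $m^{3/2}$. This bound was obtained for unit capacities by Karzanov \cite{Karzanov73} and by Even and Tarjan \cite{EvenT75}, and for general capacities by Goldberg and Rao \cite{GoldbergR98}. Daitch and Spielman \cite{DaitchS08} matched it by running an interior-point method on top of the Laplacian solver of Spielman and Teng \cite{SpielmanT14}.

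Christiano et al.\ \cite{ChristianoKMST11} passed this bound for approximate flows in undirected graphs, using the energy of an electrical flow as a potential function. M\k{a}dry carried that idea over to the exact directed problem. He first obtained a running time\footnote{Throughout, $\widetilde{O}(\cdot)$ hides factors polylogarithmic in $mU$.} of $\tO{(mU)^{10/7}}$ \cite{Madry13} and then, by a simpler argument, $\tO{m^{10/7}U^{1/7}}$ \cite{Madry16}. The latter result is the subject of this paper.

Faster algorithms are now known, and each of them needs heavier tools. Liu and Sidford \cite{LiuS20a,LiuS20b} and Kathuria \cite{Kathuria20} reached $m^{4/3+o(1)}U^{1/3}$. They keep the weighted central path and the preconditioning arcs of \cite{Madry16}, and compute each step by iterative refinement on top of the $\ell_2$-$\ell_p$ flow algorithm of Kyng et al.\ \cite{KyngPSW19}. Chen et al.\ \cite{ChenKLPPS22} reached almost-linear time with a dynamic data structure for min-ratio cycles; see \cite{KyngMPS26} for a recent simplification. Li and Wice \cite{LiW26} gave a short derivation of that running time from the dynamic min-ratio cut data structure of van den Brand et al.\ \cite{BrandCKLMPS24} and an approximate flow algorithm for balanced graphs. Most recently, Wice \cite{Wice26} obtained nearly-linear time by running an accelerated, variance-reduced coordinate method over the cuts of a congestion approximator.

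\paragraph{Bipartite Matching Problem.}
Maximum-cardinality bipartite $b$-matching with vertex demands at most $B$ is a maximum flow problem with $O(m)$ arcs of capacity at most $B$. So all of the above bounds apply to it. For ordinary matchings, \cite{Madry13} was the first polynomial improvement on sparse graphs over the algorithm of Hopcroft and Karp \cite{HopcroftK73}.

\subsection{Our Contribution}

We give a new and elementary proof of the main theorem of \cite{Madry16}, for all values of $U$.

\begin{theorem}\label{thm:main}
In a directed graph with $m$ arcs and integer capacities at most $U$, a maximum $s$-$t$ flow and a minimum $s$-$t$ cut can be computed with high probability in $\tO{m^{10/7}U^{1/7}}$ time.
\end{theorem}

In particular, bipartite $b$-matching can be solved in $\tO{m^{10/7}B^{1/7}}$ time. We do not improve any running time. Our aim is a proof that is short even when everything except the Laplacian solver is written out.

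The algorithm keeps a residual capacity $x_a$ and a dual length $z_a$ for each direction $a$ of each edge, and gives that direction the resistance $z_a/x_a$. In each step it computes a current $g$ and sets
\[
z_a\leftarrow z_a+\frac{z_a}{x_a}\,g_a+\alpha\cdot(\text{heat dissipated on the edge}),
\qquad
x_a\leftarrow\max\{x_a-g_a,\ 1/z_a\}.
\]
Three features of this step replace the main components of \cite{Madry16}.

\begin{enumerate}[(1)]
\item \emph{We prescribe the voltage instead of the flow value.} The energy is then bounded in terms of the duality gap by a one-line calculation. This makes preconditioning arcs unnecessary.
\item \emph{We do not stay near a central path.} All we ask is that $x_az_a\geq 1$ for each arc and that $\sum_a x_az_a=O(m)$. The maximum in the update enforces the first condition, at the price of a small capacity violation that is removed at the end. This makes fixing steps, and the $\ell_4$-norm estimates behind them, unnecessary.
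\item \emph{Every edge is heated in every step.} The heat term is quadratic in the current. It is negligible on lightly congested arcs and dominant on heavily congested ones. This replaces the selection and subdivision of high-energy arcs, and the $\ell_3$-norm analysis that goes with it.
\end{enumerate}

Several ingredients come from earlier work. Augmenting with an electrical flow while adding its potentials to a dual solution is the framework of \cite{Madry16}. So is the observation that the $s$-$t$ voltage limits the congestion of an arc with small residual capacity. Charging slow steps to a change in energy goes back to \cite{ChristianoKMST11}. Without the heat term and the maximum, our step is a rescaled primal-dual affine scaling step in the sense of Monteiro, Adler and Resende \cite{MonteiroAR90}. Letting the products $x_az_a$ grow within a budget, and repairing a perturbed instance afterwards, appear in \cite{Madry13,CohenMSV17}. Weight increases that depend on the current step appear in \cite{LiuS20a,LiuS20b,Kathuria20,AxiotisMV20}, and quadratic resistance updates were used for $\ell_\infty$ regression by Ene and Vladu \cite{EneV19}. What we believe to be new is the update above and its analysis.

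\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:core} contains the algorithm and its analysis, which give an undirected maximum flow up to a small additive error. Section \ref{sec:exact} deduces Theorem \ref{thm:main} by standard reductions. Two routine facts are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Our graphs $G=(V,E)$ may have parallel edges, but have no loops and no isolated vertices other than terminals. Each edge $e$ consists of two opposite \emph{arcs} $a$ and $\oa$, and each arc has its own capacity $u_a\geq 0$. A directed edge has $u_{\oa}=0$, and an undirected edge has $u_a=u_{\oa}$. Sums over $a$ run over all arcs. Sums over $e$ run over all edges, each with a fixed orientation. Arithmetic operations have unit cost.

\paragraph{Maximum Flow Problem.}
A \emph{flow} $f$ assigns real values to the arcs, with $f_{\oa}=-f_a$. It is \emph{feasible} if $f_a\leq u_a$ for all $a$. We write $\partial f\in\mathbb{R}^V$ for its vector of net inflows and $\norm{f}:=\sum_e|f_e|$, so that $\norm{\partial f}\leq 2\norm{f}$. A demand $\sigma\in\mathbb{R}^V$ is \emph{routable} if $\sigma=\partial f$ for some feasible $f$. Let $\chi:=\mathbf{1}_t-\mathbf{1}_s$. A flow with $\partial f=F\chi$ is an \emph{$s$-$t$ flow of value $F$}, and $F^*$ is the largest $F$ for which $F\chi$ is routable.

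For $y\in\mathbb{R}^V$ and an arc $a$ from $v$ to $w$, let $\Delta_a y:=y_w-y_v$. Then $y^T\partial f=\sum_e f_e\Delta_e y$.

\paragraph{Residual Graphs.}
For feasible $f$, the \emph{residual graph} $G_f$ has capacities $u_a-f_a$. If $\sigma$ is routable in $G$, then $\sigma-\partial f$ is routable in $G_f$. By flow decomposition, any routable demand $d$ can be routed along simple paths of total value $\norm{d}/2$, each leading from a vertex with $d_v<0$ to a vertex with $d_v>0$.

\paragraph{Electrical Flows and Vertex Potentials.}
Let $G$ be connected, with resistances $r_e>0$. The \emph{energy} of potentials $\phi\in\mathbb{R}^V$ and the \emph{effective conductance} between $s$ and $t$ are
\[
\En_r(\phi):=\sum_e\frac{(\Delta_e\phi)^2}{r_e},
\qquad
C_r:=\min\{\En_r(\phi):\phi_s=0,\ \phi_t=1\}.
\]
Shifting and scaling show that
\begin{equation}\label{eq:dirichlet}
(y_t-y_s)^2\,C_r\leq \En_r(y)\qquad\text{for every $y\in\mathbb{R}^V$}.
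\end{equation}
Let $\phi^*$ attain the minimum. The optimality conditions say that $\Delta_e\phi^*/r_e$ is an $s$-$t$ flow of value $C_r$, and that
\begin{equation}\label{eq:pythagoras}
\En_r(\phi-\phi^*)=\En_r(\phi)-C_r\qquad\text{whenever $\phi_s=0$ and $\phi_t=1$}.
\end{equation}

\paragraph{Laplacian Solvers.}
The vector $\psi^*:=\phi^*/C_r$ solves the Laplacian system with right-hand side $\chi$. The following is the one outside result that we use.

\begin{theorem}[\cite{SpielmanT14,KyngS16}]\label{thm:solver}
Given a connected graph with $m$ edges, positive resistances $r$ and $0<\theta\leq\frac12$, one can compute in $\tO{m\log\theta^{-1}}$ time a vector $\psi$ that, with high probability, satisfies $\En_r(\psi-\psi^*)\leq\theta^2\En_r(\psi^*)$.
\end{theorem}

We use it in the following form, which is derived in Appendix \ref{app:solver}.

\begin{fact}\label{fa:solver}
For $0<\eta\leq 1$, one can compute in $\tO{m\log(2/\eta)}$ time potentials $\phi\in[0,1]^V$ with $\phi_s=0$, $\phi_t=1$ and, with high probability, $\En_r(\phi)\leq(1+\eta)C_r$.
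\end{fact}

Keeping the best of $O(\log mU)$ independent runs makes the failure probability $(mU)^{-c}$ for any desired constant $c$. We therefore assume from now on that all calls succeed.

\section{Augmenting with Self-Heating Resistors}\label{sec:core}

In this section we prove the following theorem.

\begin{theorem}\label{thm:core}
Let $G$ be an undirected graph with at most $m$ edges and real capacities in $(0,1]$, and let $1\leq R\leq m$. In $\tO{m^{3/2}R^{-1/6}}$ time one can compute a feasible flow $\of$ with $\norm{\partial\of-F^*\chi}\leq R/2$.
\end{theorem}

If $s$ and $t$ lie in different components, the zero flow will do. Otherwise we restrict $G$ to their component.

\subsection{Primal Dual Coupling}

We maintain a flow $f$, potentials $y$, and two positive numbers $x_a,z_a$ for every arc. They are tied together as follows.

\begin{invariant}\label{inv}
With $\tau:=y_t$, we have $y_s=0$ and $y\in[0,\tau]^V$. For every arc $a$,
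\[
z_a-z_{\oa}=\Delta_a y,\qquad x_az_a\geq 1,\qquad \omega_a:=x_a-(u_a-f_a)\geq 0 .
\]
\end{invariant}

Thus $x_a$ is the residual capacity of $a$ plus an \emph{overdraft} $\omega_a$. We view each edge $e=\{a,\oa\}$ as two resistors in series, and define
\[
r_a:=\frac{z_a}{x_a},\qquad r_e:=r_a+r_{\oa},\qquad W:=\sum_a x_az_a .
\]
The quantity $W/\tau$ plays the role of the duality gap. It also controls the conductance.

\begin{lemma}\label{lem:duality}
If Invariant \ref{inv} holds, then
\begin{enumerate}[(a)]
\item $y^T\partial(f^*-f)\leq W$ for every feasible flow $f^*$;
\item $\tau^2C_r\leq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta_a y=z_a-z_{\oa}$ and $f^*_a-f_a\leq u_a-f_a\leq x_a$, we have $y^T\partial(f^*-f)=\sum_a z_a(f^*_a-f_a)\leq W$. For (b), inequality \eqref{eq:dirichlet} gives
\[
\tau^2C_r\leq\En_r(y)=\sum_{e=\{a,\oa\}}\frac{(z_a-z_{\oa})^2}{r_a+r_{\oa}}\leq\sum_a\frac{z_a^2}{r_a}=W.\qedhere
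\]
\end{proof}

Our goal is therefore to drive $\tau$ up to about $m/R$, while keeping $W=O(m)$ and the overdrafts small.

\paragraph{Initialization.}
We start from $f:=0$, $y:=\mathbf{1}_t$, $x_a:=u_a$ and $z_a:=1/u_a+\max\{\Delta_a y,0\}$. Invariant \ref{inv} then holds with $\tau=1$, all overdrafts are zero, and $W\leq 3m$.

\subsection{Progress Steps}

The algorithm has a step size $\eps$ and a heating rate $\alpha$. The analysis also uses a congestion threshold $\gamma$, a bound $K$ on the heat, and a bound $N$ on the number of steps. With $L:=20\log_2(2m)$, we set
\[
\eps:=\frac{R^{1/6}}{L^3\sqrt m},\qquad
\alpha:=\frac{1}{8L\eps},\qquad
\gamma:=\frac{1}{LR^{1/3}},\qquad
K:=9m\eps^2=\frac{9R^{1/3}}{L^6},\qquad
N:=\left\lfloor \frac L\eps\right\rfloor .
\]
The solver accuracy is $\eta:=(LmN)^{-4}$. Since $L\geq20$ and $1\leq R\leq m$, direct substitution gives
\begin{equation}\label{eq:params}
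\eta,\eps\leq\gamma\leq\frac1L,\qquad
\gamma N\geq 1,\qquad
\frac N\alpha\leq 8L^2,\qquad
\eps\cdot\frac{100m}{R}\leq\gamma^2\alpha,\qquad
\gamma K\leq\frac1{200}.
\end{equation}
The last two inequalities determine the exponent. Up to logarithms they read $K/R\leq\gamma^2$ and $\gamma\leq1/K$, which allows $K\approx R^{1/3}$ and hence $N\approx\sqrt{m/K}\approx m^{1/2}R^{-1/6}$.

\paragraph{The Algorithm.} While $\tau<100m/R$, perform the following step.
\begin{enumerate}[(1)]
\item Compute potentials $\phi$ for the resistances $r_e$ by Fact \ref{fa:solver}.
\item Let $\delta$ be the largest number in $(0,\eps\tau]$ for which the current $g_a:=\delta\,\Delta_a\phi/r_e$ satisfies $|g_a|\leq x_a/2$ on every arc. Here and below, $e$ is the edge containing $a$.
\item Replace $f,y,z,x$ by
\begin{equation}\label{eq:update}
\begin{aligned}
f'&:=f+g, &\qquad z'_a&:=z_a+r_ag_a+\alpha\, r_eg_e^2,\\
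y'&:=y+\delta\phi, &\qquad x'_a&:=\max\{x_a-g_a,\ 1/z'_a\}.
\end{aligned}
\end{equation}
\end{enumerate}
When the loop ends, clip each $f_a$ to $[-u_a,u_a]$ and return the resulting flow $\of$.

\medskip

The step preserves Invariant \ref{inv}. Indeed, $r_a|g_a|\leq z_a/2$, so $z'_a>0$. The heat term $\alpha r_eg_e^2$ is the same for $a$ and $\oa$, so $z_a-z_{\oa}$ grows by exactly $r_eg_a=\delta\Delta_a\phi$. The definition of $x'_a$ gives $x'_az'_a\geq1$ and $\omega'_a\geq\omega_a$. Finally, $\tau'=\tau+\delta$ and $y'\in[0,\tau']^V$.

\paragraph{The Effect on a Single Arc.}
Define the \emph{congestion} and the \emph{heat} of an arc by
\[
\rho_a:=\frac{g_a}{x_a}\in\left[-\tfrac12,\tfrac12\right],
\qquad
h_a:=r_ag_a^2=x_az_a\rho_a^2\geq\rho_a^2 .
\]
The next lemma is the heart of the proof. It says that overdrafts grow slowly, that no resistance drops by much, and that a fully congested arc at least doubles its resistance. The last statement holds whichever way the current flows through the arc.

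\begin{lemma}\label{lem:arc}
In every step and for every arc $a$,
\begin{enumerate}[(a)]
\item $\omega'_a-\omega_a\leq\frac4\alpha\min\{h_a,\,4\gamma^4\}$;
\item $r_a/r'_a\leq1+5\gamma$, and $r_a/r'_a\leq\frac12$ if $|\rho_a|=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $a$ from $x,z,\rho$. The voltage across an edge is at most $\delta$, so $z|\rho|=r_a|g_a|\leq\delta$. By the loop condition and \eqref{eq:params}, $\delta\leq\gamma^2\alpha$. Since $1/z\leq x$, we get
\begin{equation}\label{eq:voltage}
|\rho|\leq\gamma^2\alpha x .
\end{equation}
Next, $r_eg_e^2\geq h_a=xz\rho^2$, so \eqref{eq:update} gives
\begin{equation}\label{eq:zx}
z'\geq z\,(1+\rho+\alpha x\rho^2)
\qquad\text{and}\qquad
x'\leq\max\left\{x(1-\rho),\ \frac{1}{z(1+\rho)}\right\}\leq\frac{x}{1+\rho}.
\end{equation}

(a) Suppose that the overdraft grows. Then
\[
1>x(1-\rho)z'\geq(1-\rho)(1+\rho+\alpha x\rho^2)=1-\rho^2+(1-\rho)\alpha x\rho^2,
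\]
which forces $\alpha x<2$. The growth is $x'-x(1-\rho)\leq x\rho^2/(1+\rho)\leq4\rho^2/\alpha$. We have $\rho^2\leq h_a$, and $\rho^2\leq4\gamma^4$ by \eqref{eq:voltage}.

(b) Combining \eqref{eq:zx} with \eqref{eq:voltage},
\[
\frac{r'_a}{r_a}=\frac{x}{x'}\cdot\frac{z'}{z}
\geq(1-|\rho|)\left(1-|\rho|+\frac{|\rho|^3}{\gamma^2}\right)
\geq1-2|\rho|+\frac{|\rho|^3}{2\gamma^2}.
\]
The right-hand side is at least $1$ if $|\rho|\geq2\gamma$. Otherwise it is at least $1-4\gamma\geq1/(1+5\gamma)$, as $\gamma\leq\frac1{20}$. For $|\rho|=\frac12$ it equals $1/(16\gamma^2)\geq2$.
\end{proof}

\subsection{Analysis of the Algorithm}

Call a step \emph{full} if $\delta=\eps\tau$, and \emph{short} otherwise. Our potential function is
\[
\Psi:=\eps^2\tau^2C_r,
\]
which is the heat that a full step with exact potentials would dissipate. The heat actually dissipated in a step is
\begin{equation}\label{eq:heat}
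H:=\sum_a h_a=\sum_e r_eg_e^2=\delta^2\En_r(\phi)\leq(1+\gamma)\,\delta^2C_r\leq2\Psi .
\end{equation}

\paragraph{Bounding the Gap and the Overdrafts.}
Both $W$ and the overdrafts grow only in proportion to the heat, and the heat is small as long as $W$ is.

\begin{lemma}\label{lem:budget}
Up to the end of step $N$, we have $x_a+x_{\oa}\leq4$ on every edge, and
\[
W\leq9m,\qquad\Psi\leq K,\qquad\sum_a\omega_a\leq\frac R{200}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:arc}(a) and \eqref{eq:params}, $\omega_a\leq16\gamma^4N/\alpha\leq128/L^2\leq1$. Hence $x_a+x_{\oa}=2u_a+\omega_a+\omega_{\oa}\leq4$. By \eqref{eq:update} and $x_az_a\geq1$,
\[
x'_az'_a=\max\left\{x_az_a(1-\rho_a^2)+\alpha r_eg_e^2\,(x_a-g_a),\ 1\right\}
\leq x_az_a+\alpha r_eg_e^2\,(x_a-g_a).
\]
Summing over all arcs and using $g_a+g_{\oa}=0$ gives $W'\leq W+4\alpha H$. By \eqref{eq:heat} and Lemma \ref{lem:duality}(b), $H\leq2\Psi\leq2\eps^2W$. Therefore $W'\leq(1+\eps/L)W\leq(1+1/N)W$, and $W$ stays below three times its initial value. It follows that $W\leq9m$, $\Psi\leq K$ and $H\leq2K$. Using Lemma \ref{lem:arc}(a) once more,
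\[
\sum_a\omega_a\leq N\cdot\frac{8K}{\alpha}\leq64L^2K\leq\frac{576R}{L^4}\leq\frac{R}{200}.\qedhere
\]
\end{proof}

\paragraph{Bounding the Number of Steps.}
A full step multiplies $\tau$ by $1+\eps$. A short step lowers $\Psi$ by a constant, and no step raises $\Psi$ by much. So most steps are full.

\begin{lemma}\label{lem:steps}
The algorithm performs at most $N$ steps.
\end{lemma}

\begin{proof}
Consider one of the first $N$ steps. Let $\iota=1$ if it is short and $\iota=0$ if it is full. A short step has an arc with $|\rho_a|=\frac12$, and this arc has $h_a\geq\frac14$.

We bound the new conductance using the old potentials $\phi$. The Cauchy--Schwarz inequality gives $r_e^2/r'_e\leq r_a^2/r'_a+r_{\oa}^2/r'_{\oa}$. Together with Lemma \ref{lem:arc}(b), this yields
\[
\delta^2C_{r'}\leq\delta^2\En_{r'}(\phi)=\sum_e\frac{r_e^2g_e^2}{r'_e}
\leq\sum_a h_a\frac{r_a}{r'_a}\leq(1+5\gamma)H-\frac\iota8 .
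\]
Multiply by $(\eps\tau'/\delta)^2$, which is at least $1$. Using $H\leq(1+\gamma)\delta^2C_r$ and $\tau'\leq(1+\gamma)\tau$, we obtain
\[
\Psi'\leq(1+\gamma)^3(1+5\gamma)\Psi-\frac\iota8\leq\Psi+10\gamma K-\frac\iota8,
\]
where the second inequality uses $\gamma\leq\frac1{20}$ and $\Psi\leq K$.

Suppose now that $N$ steps are performed. The potential starts at most $K$ and is never negative. So, by \eqref{eq:params}, the number of short steps among them is at most
\[
8K+80\gamma KN\leq88\gamma KN\leq N/2 .
\]
The remaining steps are full, and bring $\tau$ to at least $(1+\eps)^{N/2}\geq2^{\eps N/2}\geq2^{(L-1)/2}\geq100m$. The loop therefore ends.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:core}.}
Each step takes $\tO m$ time, and $N=\tO{m^{1/2}R^{-1/6}}$. It remains to bound the error of $\of$.

We first account for the inexact solves. In each step, let $g^\circ_e:=\delta\Delta_e\phi^*/r_e$ be the exact current. The sum $f^\circ$ of these currents is an $s$-$t$ flow, of value $F$, say. By \eqref{eq:pythagoras},
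\[
\sum_e r_e(g_e-g_e^\circ)^2\leq\eta\,\delta^2C_r\leq\eta K\leq\eta N .
\]
Also $r_e\geq r_a\geq1/x_a^2\geq\frac1{16}$. Hence $\norm{f-f^\circ}\leq4mN\sqrt{\eta N}\leq\frac1{100}$ at the end.

Since $x_a>0$, we have $f_a<u_a+\omega_a$. So clipping moves $f$ by at most $\sum_a\omega_a$, and $\norm{\of-f^\circ}\leq R/50$. As $\of$ is feasible, comparing the two flows across a minimum cut gives $F\leq F^*+R/50$.

In the other direction, let $f^*$ be a maximum flow. Lemma \ref{lem:duality}(a) and $|\Delta_e y|\leq\tau$ give
\[
F^*-F=\frac{y^T\partial(f^*-f^\circ)}{\tau}\leq\frac W\tau+\norm{f-f^\circ}\leq\frac{9R}{100}+\frac1{100}\leq\frac R{10}.
\]
Thus $\norm{\partial\of-F^*\chi}\leq2\norm{\of-f^\circ}+2|F-F^*|\leq R/25+R/5\leq R/2$. \qed

\section{An \texorpdfstring{$\tO{m^{10/7}U^{1/7}}$}{O(m\textasciicircum(10/7) U\textasciicircum(1/7))}-Time Algorithm}\label{sec:exact}

What remains is standard. We pass from directed to undirected graphs (cf.\ \cite{Lin09,Madry11}), round the flow, and remove the remaining error. In this section all capacities are integers, $\sigma$ is an integer demand whose entries sum to zero, and the \emph{deficit} of a flow is
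\[
D(f):=\norm{\sigma-\partial f}.
\]

\subsection{Routing a Demand with Small Deficit}

For rounding we use the classical bit-by-bit method (see, e.g., Cohen \cite{Cohen95}). Appendix \ref{app:rounding} proves the version we need.

\begin{fact}\label{fa:rounding}
Given a feasible flow $f$, one can compute in $\tO m$ time a feasible integral flow whose deficit is at most $D(f)+\frac12$.
\end{fact}

\begin{lemma}\label{lem:route}
Let $G$ have $m$ edges and integer capacities at most $U$, where $U\geq1$. Let $\sigma$ be routable, and let $1\leq R\leq m$. In $\tO{m^{3/2}R^{-1/6}}$ time one can compute a feasible integral flow $f$ with $D(f)\leq RU$.
\end{lemma}

\begin{proof}
Let $p_a:=(u_a-u_{\oa})/2$ be the midpoint flow, and let $c_e:=(u_a+u_{\oa})/2\leq U$. A flow $p+q$ is feasible exactly when $|q_e|\leq c_e$ for all $e$. So $d:=\sigma-\partial p$ is routable in the undirected graph with capacities $c$. In particular, $|d_v|\leq U\deg(v)$.

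Add two vertices $s',t'$ to this undirected graph. Join each $v$ with $d_v<0$ to $s'$, and each $v$ with $d_v>0$ to $t'$, by $\deg(v)$ parallel edges of total capacity $|d_v|$, divided equally. Discard edges of capacity zero. The new graph has at most $3m$ edges, each of capacity at most $U$, and its maximum $s'$-$t'$ flow value is $F':=\norm d/2$. Applying Theorem \ref{thm:core} with all capacities divided by $U$, and scaling back, gives a feasible flow $\of$ with
\[
\norm{\partial\of-F'(\mathbf{1}_{t'}-\mathbf{1}_{s'})}\leq RU/2 .
\]

Now increase $\of$ so as to saturate all arcs leaving $s'$ and all arcs entering $t'$. This removes the errors at $s'$ and $t'$, and adds at most the same total error at the other vertices. Hence the restriction $q$ of $\of$ to $E$ satisfies $D(p+q)=\norm{d-\partial q}\leq RU/2$. Fact \ref{fa:rounding} turns $p+q$ into a feasible integral flow of deficit at most $RU/2+\frac12\leq RU$.
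\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We binary search for $F^*$ among the integers $F\in[0,mU]$. It suffices to route $\sigma:=F\chi$ exactly, within the stated time, whenever this demand is routable. A run that does not produce a feasible flow with zero deficit in that time is stopped, and we conclude that $F>F^*$. Once a maximum flow is known, the vertices reachable from $s$ in its residual graph form a minimum cut. So assume that $\sigma$ is routable.

\paragraph{Small Capacities.}
If $U\leq\sqrt m$, apply Lemma \ref{lem:route} with $R:=(\sqrt m/U)^{6/7}$. This takes $\tO{m^{10/7}U^{1/7}}$ time and gives an integral flow $f$ with
\[
D(f)\leq RU=m^{3/7}U^{1/7}.
\]
As long as $D(f)>0$, the residual graph has a path from a vertex where $\sigma-\partial f$ is negative to one where it is positive. We find such a path in $O(m)$ time and send one unit along it, which lowers $D(f)$ by $2$. All these augmentations together take $O(m^{10/7}U^{1/7})$ time.

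\paragraph{Large Capacities.}
If $U>\sqrt m$, then $m^{3/2}\leq m^{10/7}U^{1/7}$, and we can afford to use $R=1$ repeatedly. Start from $f=0$, and suppose that the current integral flow $f$ has deficit $D>0$. Note that $D$ is even. The demand $\sigma-\partial f$ can be routed in $G_f$ along paths of total value $D/2$, so it stays routable when all residual capacities are truncated to $D/2$. Apply Lemma \ref{lem:route} to this truncated instance, with $R=1$ and with $D/2$ in place of $U$. Adding the resulting flow to $f$ leaves a deficit of at most $D/2$. After $O(\log mU)$ rounds of $\tO{m^{3/2}}$ time each, the deficit is zero. \qed

\appendix
\section{Appendix}

\subsection{Proof of Fact \ref{fa:solver}}\label{app:solver}

Apply Theorem \ref{thm:solver} with $\theta:=\eta/10$. We have $\En_r(\psi^*)=\psi^*_t-\psi^*_s=1/C_r$. Inequality \eqref{eq:dirichlet}, applied to $\psi-\psi^*$, gives $\psi_t-\psi_s\geq(1-\theta)/C_r$. The triangle inequality for $\sqrt{\En_r}$ gives $\En_r(\psi)\leq(1+\theta)^2/C_r$. Shift and scale $\psi$ so that it equals $0$ at $s$ and $1$ at $t$. Its energy is then at most
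\[
\left(\frac{1+\theta}{1-\theta}\right)^2C_r\leq(1+\eta)C_r .
\]
Finally, clip all entries to $[0,1]$. This does not increase the potential difference across any edge.

\subsection{Proof of Fact \ref{fa:rounding}}\label{app:rounding}

Let $k:=\lceil\log_2 4m\rceil$, and round each $f_e$ towards zero to a multiple of $2^{-k}$. The flow stays feasible, and its deficit grows by at most $2m\cdot2^{-k}\leq\frac12$. We then remove the $k$ fractional bits one at a time, without increasing the deficit.

Suppose that all $f_e$ are multiples of $\lambda=2^{-j}$, where $j\geq1$. Call an edge \emph{odd} if $f_e/\lambda$ is odd. In $O(m)$ time, partition the odd edges into closed and open trails, so that each vertex incident to an odd number of odd edges is an end of exactly one open trail, and no other vertex is an end of any. Let $q$ send $\lambda$ units along each trail. Both $f+q$ and $f-q$ consist of multiples of $2\lambda$, and both are feasible because the capacities are integers.

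If $(\partial q)_v\neq0$, then $|(\partial q)_v|=\lambda$ and $(\sigma-\partial f)_v$ is an odd multiple of $\lambda$. So $|(\partial q)_v|\leq|(\sigma-\partial f)_v|$ at every vertex, and therefore $D(f+q)+D(f-q)=2D(f)$. We keep whichever of the two flows has the smaller deficit.

\end{document}
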